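\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Pd}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Exp}{\mathrm{Exp}\,L}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\begin{center}
{\large\bf On interpolation of subspaces\\
of rearrangement invariant spaces\\
generated by Rademacher chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $d$ we find all rearrangement invariant spaces $X$ such that the Rademacher chaos of order $d$ generates a $\K$-subcouple of $(L_\infty,X)$. In particular, Astashkin's theorem on the couple $(L_\infty,G)$, which is the case $d=1$, holds for $d=2$ and for no $d\ge3$. The proof rests on a sharp estimate for the approximation of Walsh polynomials by bounded ones. The problem is also solved for all couples of spaces $\Exp^\alpha$.
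\end{abstract}

\begin{center}
{\large\bf 1. Introduction}
\end{center}

Let
$$
r_k(t)=\operatorname{sign}\sin 2^k\pi t\quad(k=1,2,\dots),\qquad w_S=\prod_{k\in S}r_k,
$$
where $t\in[0,1]$ and $S\subset\mathbb N$ is finite. The closed span $\R_d$ of the functions $w_S$ with $|S|=d$ in the real space $L_2$ is the \emph{Rademacher chaos of order $d$}. The closed span of the $w_S$ with $|S|\le d$ will be written $\Pd_d$. By Bonami's inequality (\cite{Bon}, \cite[Section 3.2]{dG}),
\begin{equation}\label{hyp}
\|f\|_q\le C_d\,(q/p)^{d/2}\|f\|_p\qquad(f\in\Pd_d,\ 1\le p\le q<\infty).
\end{equation}
Thus all the $L_p$-norms with $p<\infty$ are equivalent on the chaos. Its finer structure shows only in spaces close to $L_\infty$.

Write $x^*$ for the nonincreasing rearrangement of $|x|$. As in \cite{KPS}, a rearrangement invariant space (r.i.s.) is a nonzero Banach space $X$ of measurable functions on $[0,1]$ which, together with $y$, contains each $x$ with $x^*\le y^*$, and then $\|x\|_X\le\|y\|_X$. We put
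$$
\ell(s)=\ln(e/s),\qquad \Phi_X(p)=\|\chi_{\{\ell\ge p\}}\|_X=\|\chi_{(0,e^{1-p})}\|_X\quad(p\ge1).
$$
The main examples for us are the Orlicz spaces $\Exp^\alpha$, $0<\alpha<\infty$, generated by functions equivalent to $\exp(u^\alpha)$ at infinity. We also set $\Exp^\infty=L_\infty$. It is well known that
\begin{equation}\label{exp}
\|x\|_{\Exp^\alpha}\asymp\sup_{0<s\le1}\ell(s)^{-1/\alpha}x^*(s)\asymp\sup_{q\ge1}q^{-1/\alpha}\|x\|_q .
\end{equation}
Let $G$ be the closure of $L_\infty$ in $\Exp^2$. Rodin and Semenov \cite{RS} showed that the Rademacher system is equivalent in $X$ to the basis of $l_2$ exactly when $X\supset G$. For the chaos of order $d$ the same role belongs to the closure of $L_\infty$ in $\Exp^{2/d}$; see \cite{A2,AL}.

For a Banach couple $(X_0,X_1)$ let
$$
\K(t,x;X_0,X_1)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:\ x=x_0+x_1\}.
$$
Suppose that $X_0\subset X_1$ are r.i.s.'s and that $\R$ is a closed subspace of $L_1$. We call $\R$ \emph{$\K$-closed} in $(X_0,X_1)$ if $(\R\cap X_0,\R\cap X_1)$ is a $\K$-subcouple, that is, if for some $C$
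$$
\K(t,f;\R\cap X_0,\R\cap X_1)\le C\,\K(t,f;X_0,X_1)\qquad(f\in\R\cap X_1,\ t>0).
$$
Our starting point is the main result of Astashkin's paper \cite{A1}.

\medskip
\noindent{\bf Theorem A.} {\it The space $\R_1$ is $\K$-closed in $(L_\infty,G)$. Equivalently,
$$
\K\Bigl(t,\sum a_kr_k;L_\infty,G\Bigr)\asymp\K(t,a;l_1,l_2)\qquad(a\in l_2,\ t>0).
$$}

It is also observed in \cite{A1} that $L_q$, $q<\infty$, cannot take the place of $G$. For later work on the Rademacher system see the book \cite{A3}.

The moments of a chaos are now known up to constants. This is due to Lata{\l}a \cite{Lat} for $d=2$, to Adamczak and Lata{\l}a \cite{AdL} for $d=3$, and to Meller \cite{Mel} for all $d$. Such formulas allow one to compute the $\K$-functional in the ambient couple. They do not say whether a nearly optimal decomposition can be found inside the chaos. Near $L_\infty$ the chaos is not even unconditional \cite{A2}, and to our knowledge the question has not been answered for any $d\ge2$. (At the other end of the scale, near $L_1$, interpolation of Hoeffding subspaces was studied by Rzeszut \cite{Rz}.) We answer it for all $d$ and all $X$.

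\begin{theorem}\label{T1}
Let $X$ be an r.i.s.

{\rm(a)} For $d=1,2$, the chaos $\R_d$ is $\K$-closed in $(L_\infty,X)$ if and only if, for some $C$,
\begin{equation}\label{c1}
\bigl\|\min\bigl(1,\sqrt{\ell/p}\,\bigr)\bigr\|_X\le C\,\Phi_X(p)\qquad(p\ge1).
\end{equation}

{\rm(b)} For $d\ge3$, the chaos $\R_d$ is $\K$-closed in $(L_\infty,X)$ if and only if, for some $C$,
\begin{equation}\label{c2}
\Phi_X(p)\le C\,\Phi_X(p^2)\qquad(p\ge1).
\end{equation}
The same criteria apply to $\Pd_d$. When the criterion is met, the closed span of any subfamily of $\{w_S:|S|\le d\}$ is $\K$-closed as well.
\end{theorem}

By \eqref{exp}, the space $G$ satisfies \eqref{c1} but not \eqref{c2}. So \emph{$\R_d$ is $\K$-closed in $(L_\infty,G)$ if and only if $d\le2$}. The apparently more natural couple $(L_\infty,\Exp^{2/d})$ fails for every $d\ge2$. On the other hand, doubly exponential spaces work for all $d$ at once (Example 1).

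Theorem \ref{T1} will be derived from a quantitative result. Let $\E_I$ be the conditional expectation with respect to $\{r_k:k\in I\}$; it deletes the terms $w_S$ with $S\not\subset I$. Put
$$
\gamma_1=\gamma_2=\frac12,\qquad \gamma_d=\frac{d+1}4\quad(d\ge3).
$$

\begin{theorem}\label{T2}
{\rm(a)} For every $f\in\Pd_d$ and $p\ge1$ there is a set $I$ with $|I|\le p$ such that $\|\E_If\|_\infty\le2\|f\|_p$ and
\begin{equation}\label{app}
\|f-\E_If\|_q\le C_d\min\Bigl(1,\frac{q^{\gamma_d}}{\sqrt p}\Bigr)\|f\|_p\qquad\text{for all }1\le q\le p.
\end{equation}

{\rm(b)} For every $M\ge1$ there are $M',c>0$, depending only on $d$ and $M$, with the following property. Whenever $1\le q\le p$, there is $f\in\R_d$ with $\|f\|_p\le1$ and $\|f\|_\infty\le M'$ such that
$$
\|f-g\|_q\ge c\min\Bigl(1,\frac{q^{\gamma_d}}{\sqrt p}\Bigr)\qquad\text{for all }g\in\Pd_d\text{ with }\|g\|_\infty\le M.
$$
If $d\le2$, then $f$ can be chosen independently of $q$.
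\end{theorem}

Thus \eqref{app} is sharp for all $d$, $p$ and $q$, even if arbitrary bounded elements of $\Pd_d$ are admitted in place of $\E_If$. For bounded $f$ and $q=2$, part (a) is contained in the junta theorem of Dinur, Friedgut, Kindler and O'Donnell \cite{DFKO}. Together with \eqref{hyp}, their result gives the exponent $d/2$ in place of $\gamma_d$. The value $\gamma_2=1/2$, rather than $3/4$, comes from Grothendieck's inequality.

In the exponential scale we can let both spaces of the couple vary.

\begin{theorem}\label{T3}
Let $0<\beta<\alpha\le\infty$. The chaos $\R_d$ is $\K$-closed in $(\Exp^\alpha,\Exp^\beta)$ if and only if either $\alpha\le2/d$, or $d\le2$ and $\beta\ge2$. The same is true of $\Pd_d$.
\end{theorem}

The proofs use two known estimates. For $p\ge1$ put
$$
T_p=\{z:\ \|z\|_\infty\le1,\ \|z\|_2\le\sqrt p\},\qquad
\kappa_p(a)=\K(\sqrt p,a;l_1,l_2)=\sup_{z\in T_p}\langle a,z\rangle .
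$$
The scalar part of the first estimate is due to Montgomery-Smith \cite{MS} and Hitczenko \cite{Hit}, and the vector part to Dilworth and Montgomery-Smith \cite{DM}.

\medskip
\noindent{\bf Theorem B.} {\it With absolute constants, for $p\ge1$, scalars $a_k$ and finitely many vectors $v_k$ of a Banach space $H$,
$$
\Bigl\|\sum a_kr_k\Bigr\|_p\asymp\kappa_p(a),\qquad
\Bigl\|\sum v_kr_k\Bigr\|_{L_p(H)}\le C\Bigl\|\sum v_kr_k\Bigr\|_{L_1(H)}+C\sup_{z\in T_p}\Bigl\|\sum z_kv_k\Bigr\|_H .
$$}

We identify a function of $r_1,\dots,r_n$ with a multilinear polynomial on $\mathbb R^n$, and compute its norms on the cube $\{-1,1\}^n$ with the uniform probability measure. Its partial derivatives are $\partial_kf$, and its gradient is $\nabla f$. The second estimate is the Poincar\'e inequality on the cube; see \cite{BL}.

\medskip
\noindent{\bf Theorem C.} {\it With an absolute constant, for every $f$ on $\{-1,1\}^n$ and $q\ge2$,
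$$
\|f-\E f\|_q\le C\sqrt q\,\Bigl\|\Bigl(\sum_k(\partial_kf)^2\Bigr)^{1/2}\Bigr\|_q .
$$}

\begin{center}
{\large\bf 2. Proofs}
\end{center}

The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $d$, except in the proofs of Theorems \ref{T1} and \ref{T3}, where they may also depend on the spaces. We begin with a standard comparison of rearrangements and moments.

\begin{lemma}\label{L1}
There is $\delta=\delta(d)\in(0,1)$ such that, for $f\in\Pd_d$ and $0<s\le1$,
$$
f^*(s)\le e\|f\|_{\ell(s)}\qquad\text{and}\qquad f^*(\delta s)\ge\delta\|f\|_{\ell(s)} .
$$
\end{lemma}

\begin{proof}
Let $p=\ell(s)$. The first bound follows from $f^*(s)\le s^{-1/p}\|f\|_p$. By the Paley--Zygmund inequality and \eqref{hyp}, there is $D=D(d)\ge1$ such that, for $f\neq0$ and $u\ge1$,
$$
\meas\{|f|\ge\tfrac12\|f\|_u\}\ge\tfrac14\bigl(\|f\|_u/\|f\|_{2u}\bigr)^{2u}\ge\tfrac14e^{-Du}.
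$$
Take $u=\max(1,p/D)$. Then $e^{-Du}\ge e^{-D-1}s$, and $\|f\|_u\ge c\|f\|_p$ by \eqref{hyp}. This gives the second bound.
\end{proof}

We first deduce Theorem \ref{T1} from Theorem \ref{T2}, which is proved independently afterwards. Recall that in every r.i.s.
\begin{equation}\label{dil}
\|x^*(\delta\,\cdot)\|_X\le\delta^{-1}\|x\|_X\qquad(0<\delta<1);
\end{equation}
see \cite[Section II.4]{KPS}.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\Phi=\Phi_X$ and $h_p=\min(1,\ell^{\gamma_d}/\sqrt p)$.

\emph{Sufficiency.} We claim that
\begin{equation}\label{hp}
\|h_p\|_X\le C\Phi(p)\qquad(p\ge1).
\end{equation}
For $d\le2$ this is \eqref{c1}. For $d\ge3$ we have $h_p\le p^{-1/4}+\chi_{\{\ell\ge p^{1/(4\gamma_d)}\}}$, so
$$
\|h_p\|_X\le p^{-1/4}\Phi(1)+\Phi\bigl(p^{1/(4\gamma_d)}\bigr).
$$
A fixed number of applications of \eqref{c2} bounds the last term by $C\Phi(p)$. Moreover, \eqref{c2} gives $\Phi(2^{2^j})\ge C^{-j}\Phi(2)$. Hence $\Phi(p)$ is bounded below by a constant times a negative power of $\ln(ep)$, and therefore by $cp^{-1/4}$. This proves \eqref{hp}.

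Let $\R$ be the closed span of a subfamily of $\{w_S:|S|\le d\}$. It is invariant under all $\E_I$. Suppose that $f\in\R\cap X$ and $f=u+v$, where $\lambda=\|u\|_\infty<\infty$ and $v\in X$. It is enough to find $g\in\R$ with
$$
\|g\|_\infty\le C\lambda,\qquad\|f-g\|_X\le C\|v\|_X .
$$
We may assume that $\lambda>0$. Put $\Lambda=2\lambda/\delta$, with $\delta$ from Lemma \ref{L1}. If $\|f\|_\infty\le\Lambda$, take $g=f$. Otherwise let $p\ge1$ be the least number with $\|f\|_p\ge\Lambda$. If $\ell(s)\ge p$, then Lemma \ref{L1} gives $v^*(\delta s)\ge f^*(\delta s)-\lambda\ge\lambda$. So, by \eqref{dil},
\begin{equation}\label{low}
\lambda\Phi(p)\le\delta^{-1}\|v\|_X .
\end{equation}
If $p=1$, then $\|f\|_X\le\lambda\Phi(1)+\|v\|_X\le C\|v\|_X$, and we take $g=0$.

If $p>1$, then $\|f\|_p=\Lambda$. Take $g=\E_If$ from Theorem \ref{T2}(a), so that $\|g\|_\infty\le2\Lambda$. For $\ell(s)\le p$, Lemma \ref{L1} and \eqref{app} give $(f-g)^*(s)\le C\lambda h_p(s)$. For $\ell(s)>p$ we have $h_p(s)=1$ and $(f-g)^*(s)\le v^*(s)+\lambda+2\Lambda$. Thus
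$$
(f-g)^*\le v^*+C\lambda h_p\quad\text{on }(0,1].
$$
Now \eqref{hp} and \eqref{low} yield $\|f-g\|_X\le C\|v\|_X$.

\emph{Necessity.} Suppose that $\R_d$ or $\Pd_d$ is $\K$-closed with constant $C_0\ge1$, and put $M=4C_0$. Given $p\ge1$, let $f$ be the function from Theorem \ref{T2}(b). For $d\le2$ we take it independent of $q$, and for $d\ge3$ we take $q=\sqrt p$. Since $\meas\{|f|>e\}\le e^{-p}$, truncation at the level $e$ shows that
$$
\K(t,f;L_\infty,X)\le e+tM'\Phi(p)<4\qquad\text{for }t=\bigl(M'\Phi(p)\bigr)^{-1}.
$$
Consequently there is $g\in\Pd_d$ with
$$
\|g\|_\infty\le M,\qquad\|f-g\|_X\le MM'\Phi(p).
$$
By Lemma \ref{L1} and \eqref{dil}, the function $s\mapsto\|f-g\|_{\ell(s)}$ has norm at most $C\Phi(p)$ in $X$. If $d\le2$, Theorem \ref{T2}(b) shows that this function is at least $c\min(1,\sqrt{\ell/p})$, and we get \eqref{c1}. If $d\ge3$, then $\gamma_d\ge1$, so $\|f-g\|_{\sqrt p}\ge c$. The same function is then at least $c\chi_{\{\ell\ge\sqrt p\}}$. Hence $\Phi(\sqrt p)\le C\Phi(p)$, which is \eqref{c2}.
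\end{proof}

Theorem \ref{T2} needs three propositions. The first uses Markov's inequality for polynomials, as in the work on influences of bounded functions \cite{FHKL}.

\begin{proposition}\label{P1}
Let $f$ be a polynomial of degree at most $d$ on $\{-1,1\}^n$, and put $\sigma=(\|\partial_kf\|_2)_{k\le n}$. Then, for $p\ge1$,
$$
\|\kappa_p(\nabla f)\|_p\le C\|f\|_p\qquad\text{and}\qquad\kappa_p(\sigma)\le C\|f\|_p .
$$
\end{proposition}

\begin{proof}
Let $x,y$ be independent uniform points of the cube. Regard $P(\tau)=f((1-\tau)x+\tau y)$ as a polynomial in $\tau$ of degree at most $d$ with values in $L_p$. For $0\le\tau\le1$, multilinearity shows that $P(\tau)$ is a convex combination of functions $f(z)$, where $z$ takes a fixed set of coordinates from $y$ and the others from $x$. Each such $z$ is uniform, so $\|P(\tau)\|_p\le\|f\|_p$.

Markov's inequality, applied after composing with linear functionals, gives
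$$
\|P'(0)\|_p\le2d^2\max_{0\le\tau\le1}\|P(\tau)\|_p\le2d^2\|f\|_p .
$$
The part of $P'(0)=\langle\nabla f(x),y-x\rangle$ that is odd in $y$ equals $\langle\nabla f(x),y\rangle$, and it obeys the same bound. Theorem B in the variable $y$ now gives the first assertion.

By \eqref{hyp}, $\sigma_k\le C\,\E|\partial_kf|$. Since $\kappa_p$ is a lattice norm, it follows that $\kappa_p(\sigma)\le C\,\E\kappa_p(\nabla f)\le C\|f\|_p$.
\end{proof}

For $d\ge3$, the next proof discards the variables of small influence and uses hypercontractivity, in the manner of Friedgut \cite{Fr}. For $d\le2$ it combines Krivine's lattice form of Grothendieck's inequality with a change of density of Maurey's type; see \cite{Pi} for both techniques.

\begin{proposition}\label{P2}
Let $f$ be a polynomial of degree at most $d$ on $\{-1,1\}^n$ with $\|f\|_p\le1$, where $p\ge2$. There is a set $I$ with $|I|\le p$ such that $V=\sum_{k\notin I}(\partial_kf)^2$ satisfies
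$$
\|V^{1/2}\|_q\le Cq^{\gamma_d-1/2}p^{-1/2}\qquad(1\le q\le p).
$$
\end{proposition}

\begin{proof}
We may assume that $n>p$.

\emph{The case $d\ge3$.} Put $\nu=d-1$, and let $I$ consist of the indices of the $[p]$ largest numbers $\sigma_k$. Since $\chi_I\in T_p$, Proposition \ref{P1} gives
$$
\sigma_*:=\max_{k\notin I}\sigma_k\le\kappa_p(\sigma)/[p]\le C/p .
$$
Assume that $\sigma_*>0$, since otherwise $V=0$. Fix $q\in[1,p]$ and put $u=Dq$, where $D=D(d)\ge2$ will be chosen below. By \eqref{hyp}, $\|\partial_kf\|_u\le C_1u^{\nu/2}\sigma_k$. Define
$$
\lambda=eC_1u^{\nu/2}\sigma_*,\qquad W=\sum_{k\notin I}(\partial_kf)^2\chi_{\{|\partial_kf|>\lambda\}} .
$$
Then
$$
\|W\|_1\le\sum_{k\notin I}\lambda^{2-u}\|\partial_kf\|_u^u\le C_1^2u^\nu e^{2-u}\sum_{k\notin I}\sigma_k^2\le e^{-u/2}\|V\|_1
$$
if $D$ is large enough. Also $0\le W\le V$ and $V\in\Pd_{2\nu}$, so $\|W\|_{2q}\le C\|V\|_q$ by \eqref{hyp}. H\"older's inequality with $\theta=1/(2q-1)$ now gives
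$$
\|W\|_q\le\|W\|_1^\theta\|W\|_{2q}^{1-\theta}\le Ce^{-D/4}\|V\|_q ,
$$
with $C$ independent of $D$. Fix $D$ so large that $\|W\|_q\le\frac12\|V\|_q$.

For any decomposition $a=a'+a''$ of a vector,
$$
\sum_k\min(|a_k|,\lambda)^2\le2\lambda\|a'\|_1+2\|a''\|_2^2 .
$$
Hence, with $\kappa=\kappa_p(\nabla f)$, we have pointwise
$$
V\le W+2\lambda\kappa+2\kappa^2/p .
$$
Proposition \ref{P1}, applied with $2p$, and \eqref{hyp} give $\|\kappa\|_{2p}\le C\|f\|_{2p}\le C$. Therefore
$$
\|V\|_q\le C(\lambda+1/p)\le Cq^{\nu/2}/p .
$$
This suffices, because $\|V^{1/2}\|_q\le\|V\|_q^{1/2}$ and $\nu/4=\gamma_d-1/2$.

\emph{The case $d\le2$.} Here $\nabla f(x)=a+Ax$ with a symmetric matrix $A=(a_{ki})$, and $\sigma_k^2=a_k^2+\sum_ia_{ki}^2$. Passing to the odd part in Proposition \ref{P1} gives $\|\kappa_p(Ax)\|_p\le C$. For $y\in T_p$ we have $|\langle Ay,x\rangle|=|\langle y,Ax\rangle|\le\kappa_p(Ax)$. So Theorem B yields $\kappa_p(Ay)\le C$, that is,
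\begin{equation}\label{bil}
\langle Ay,z\rangle\le C\qquad(y,z\in T_p).
\end{equation}

Let $\mu$ be a finitely supported probability measure on $T_p$, and put $h_k=\|(Az)_k\|_{L_2(\mu)}$. We claim that
\begin{equation}\label{gro}
\kappa_p(h)\le C .
\end{equation}
Write the coordinate functions as $z_i=\alpha_ie_i$, where $\alpha_i=\|z_i\|_{L_2(\mu)}$ and $\|e_i\|_{L_2(\mu)}\le1$. Then $\alpha\in T_p$. Grothendieck's inequality says that, for any real matrix $(b_{ki})$ and any vectors $e_i$ in the unit ball of a Hilbert space,
$$
\sum_k\Bigl\|\sum_ib_{ki}e_i\Bigr\|\le K_G\max_{\varepsilon_k,\varepsilon_i'=\pm1}\sum_{k,i}b_{ki}\varepsilon_k\varepsilon_i' .
$$
Apply it to $b_{ki}=\beta_ka_{ki}\alpha_i$, where $\beta\in T_p$. The left side equals $\sum|\beta_k|h_k$. Since $T_p$ is invariant under changes of signs, the right side is at most $C$ by \eqref{bil}. This proves \eqref{gro}.

Next let $\Delta=\{v\in\mathbb R^n:v_k\ge0,\ \sum v_k\le1\}$, and for $v\in\Delta$ put
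$$
|h|_v^2=\sum_k\frac{h_k^2}{v_k+1/p}.
$$
For every vector $h$,
\begin{equation}\label{wei}
\min_{v\in\Delta}|h|_v\le\kappa_p(h).
\end{equation}
Indeed, if $h=h'+h''$, take $v_k=|h_k'|/\|h'\|_1$ (or $v=0$ if $h'=0$). Then $|h|_v\le|h'|_v+|h''|_v\le\|h'\|_1+\sqrt p\,\|h''\|_2$.

The function $(\mu,v)\mapsto\int|Az|_v^2\,d\mu(z)$ is affine in $\mu$, and it is convex and continuous on the compact convex set $\Delta$. By \eqref{gro} and \eqref{wei}, its minimum in $v$ is at most $C$ for each $\mu$. The minimax theorem \cite{Fan} therefore provides a single $v\in\Delta$ with $|Az|_v\le C$ for all $z\in T_p$. By \eqref{wei} and Proposition \ref{P1}, there is also $v'\in\Delta$ with $|\sigma|_{v'}\le C$.

Let $I=\{k:\max(v_k,v_k')>2/p\}$. Then $|I|\le p$, and
$$
\sum_{k\notin I}\sigma_k^2\le\frac Cp,\qquad\sup_{z\in T_p}\sum_{k\notin I}(Az)_k^2\le\frac Cp .
$$
Apply the vector part of Theorem B to the columns of $A$, regarded as elements of $l_2(I^c)$. We obtain
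$$
\|V^{1/2}\|_p\le C\Bigl(\sum_{k\notin I}\sigma_k^2\Bigr)^{1/2}+C\sup_{z\in T_p}\Bigl(\sum_{k\notin I}(Az)_k^2\Bigr)^{1/2}\le\frac C{\sqrt p},
$$
as required.
\end{proof}

For the lower bounds we use the following \emph{symmetrization}. Suppose that $F$ depends on finitely many variables, divided into $d$ blocks, and is a linear form in each block. Given $g\in\Pd_d$, integrate out all other variables and take the part that is odd in every block. Then average over a group of signed permutations of the variables which preserve the blocks and $F$. A monomial of degree at most $d$ that is odd in all $d$ blocks has exactly one factor from each. So the resulting function $\tilde g$ is again a linear form in each block. All these operations are contractions and fix $F$, whence
$$
\|\tilde g\|_q\le\|g\|_q,\qquad\|F-\tilde g\|_q\le\|F-g\|_q\qquad(1\le q\le\infty).
$$

We shall also need averages $Z,Z_1,Z_2,\dots$ of disjoint groups of $L$ Rademacher variables, which we call \emph{$L$-averages}. Theorem B and Khintchine's inequality give
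\begin{equation}\label{Z}
\|Z\|_q\asymp\min\bigl(1,\sqrt{q/L}\bigr),\qquad
\Bigl\|\sum c_kZ_k\Bigr\|_q\le\min\bigl(\|c\|_1,\sqrt{q/L}\,\|c\|_2\bigr).
\end{equation}

\begin{proposition}\label{P3}
Let $d\ge3$ and $\nu=d-1$. Let $n,m,L$ be positive integers such that $L\ge n$ and $B:=mn^{-\nu/2}\ge1$. Put $B'=B(8\ln B)^{\nu/2}$ and $N=\nu n+mL$. There is $F\in\R_d$ with
\begin{equation}\label{Fup}
\|F\|_q\le C_2\min\bigl(1,\sqrt{q/L}\bigr)+B'\min\bigl(1,\sqrt{q/(mL)}\bigr)\qquad(1\le q\le\infty)
\end{equation}
such that every $g\in\Pd_d$ satisfies
\begin{equation}\label{alt}
\|g\|_N\ge c_2B\qquad\text{or}\qquad\|F-g\|_n\ge c_2\sqrt{n/L}.
\end{equation}
Here $C_2,c_2>0$ depend only on $d$.
\end{proposition}

\begin{proof}
Put $\rho=\sqrt{2\ln B}$. We first find $u_1,\dots,u_m\in\{-1,1\}^n$ such that
\begin{equation}\label{vec}
\Psi_x(u):=\Bigl(\sum_{k=1}^m\bigl(n^{-1/2}|\langle u_k,x\rangle|-\rho\bigr)_+^\nu\Bigr)^{1/\nu}\le C\sqrt n\qquad\text{for all }x\in\{-1,1\}^n .
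\end{equation}
Choose the $u_k$ independently and uniformly, and fix $x$. The event $n^{-1/2}|\langle u_k,x\rangle|>\rho+t$ has probability at most $2e^{-\rho^2/2}e^{-t^2/2}$. Hence $\E\Psi_x^\nu\le Cm/B=Cn^{\nu/2}$, and a median of $\Psi_x$ is at most $C\sqrt n$.

The function $\Psi_x$ is convex on $\mathbb R^{mn}$. Since $\nu\ge2$, it is $1$-Lipschitz for the Euclidean norm. By Talagrand's inequality \cite{Tal}, such a function of independent signs exceeds its median by more than $t$ with probability at most $4e^{-t^2/8}$. Take $t=5\sqrt n$. As $2^n\cdot4e^{-25n/8}<1$, some choice of the $u_k$ satisfies \eqref{vec}.

Let $x=(x^1,\dots,x^\nu)$ consist of $\nu$ blocks of $n$ variables. Let $Z_1,\dots,Z_m$ be $L$-averages formed from one more block of $mL$ variables. Define
$$
\varphi_k(x)=\prod_{j=1}^\nu\frac{\langle u_k,x^j\rangle}n,\qquad F=\sum_{k=1}^mZ_k\varphi_k(x).
$$
By the inequality between the arithmetic and geometric means,
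$$
|\varphi_k(x)|\le2^\nu n^{-\nu/2}\Bigl(\rho^\nu+\frac1\nu\sum_{j=1}^\nu\bigl(n^{-1/2}|\langle u_k,x^j\rangle|-\rho\bigr)_+^\nu\Bigr).
$$
Note that $(2\rho)^\nu n^{-\nu/2}=B'/m$. So, by \eqref{vec}, for each $x$ the vector $(\varphi_k(x))_k$ is the sum of a vector with $l_1$-norm at most $C_2$ and a vector with $l_\infty$-norm at most $B'/m$. Applying \eqref{Z} for fixed $x$ gives \eqref{Fup}.

To prove \eqref{alt}, symmetrize $g$, using the permutations of the variables inside each $Z_k$. We may thus assume that $g=\sum_kZ_kg_k(x)$, where the $g_k$ are $\nu$-linear forms. Put $\bar u_k=(u_k,\dots,u_k)$, so that $\varphi_k(\bar u_k)=1$.

Suppose first that $g_k(\bar u_k)\ge1/2$ for all $k$. Since $g_k$ has $n^\nu$ coefficients, the Cauchy--Schwarz inequality gives $\|g_k\|_2\ge\frac12n^{-\nu/2}$. The function $g$ depends on $N$ variables, so by \eqref{hyp}
$$
2\|g\|_N\ge\|g\|_\infty=\max_x\sum_k|g_k(x)|\ge\sum_k\|g_k\|_1\ge cmn^{-\nu/2}=cB .
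$$
Otherwise, for some $k$ the function $\varphi_k-g_k$ exceeds $1/2$ at a point of measure $2^{-\nu n}$. Then $\|\varphi_k-g_k\|_n\ge2^{-\nu-1}$. Integrating out all $Z_j$ with $j\ne k$ and using \eqref{Z}, we get
$$
\|F-g\|_n\ge\|Z_k\|_n\,\|\varphi_k-g_k\|_n\ge c\sqrt{n/L}.
$$
This proves \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) If $|I|\le p$, then $\E_If$ is constant on sets of measure at least $2^{-p}$. Hence $\|\E_If\|_\infty\le2\|\E_If\|_p\le2\|f\|_p$. Also $\|f-\E_If\|_q\le2\|f\|_p$ for $q\le p$. This settles the case $p<2$. It remains to obtain the bound $Cq^{\gamma_d}p^{-1/2}$ when $\|f\|_p=1$ and $2\le q\le p$, since smaller $q$ reduce to $q=2$.

Choose $n$ so that $f_n=\E_{\{1,\dots,n\}}f$ satisfies $\|f-f_n\|_p\le p^{-1/2}$. Let $I\subset\{1,\dots,n\}$ and $V$ be given by Proposition \ref{P2} for $f_n$. Then $\E_If=\E_If_n$. Apply Theorem C with the variables in $I$ fixed, and then integrate over these variables. We obtain
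$$
\|f-\E_If\|_q\le p^{-1/2}+C\sqrt q\,\|V^{1/2}\|_q\le Cq^{\gamma_d}p^{-1/2}.
$$

(b) In this part the constants may depend on $M$. Let $d\le2$, and let $Z$ be an $L$-average with $L=\lceil4M^2p\rceil$. Put $f=2MZw$, where $w$ is a product of $d-1$ further Rademacher functions. Then $\|f\|_\infty=2M$, and $\|f\|_p\le1$ by \eqref{Z}. If $g\in\Pd_d$ and $\|g\|_\infty\le M$, symmetrization turns $g$ into $\tau f$ with $|\tau|\le1/2$. So $\|f-g\|_q\ge M\|Z\|_q\ge c\sqrt{q/p}$ for all $q\le p$.

Now let $d\ge3$. Fix $B_0\ge1$ with $c_2B_0>(C_2+1)M$, and put $B_1=2B_0(8\ln 2B_0)^{\nu/2}$. Apply Proposition \ref{P3} with
$$
n=[q],\qquad m=\lceil B_0n^{\nu/2}\rceil,\qquad L=\max\bigl(n,\lceil B_1^2p/m\rceil\bigr).
$$
Then $B_0\le B\le2B_0$ and $B'\le B_1$. By \eqref{Fup}, the function $f=F/(C_2+1)$ satisfies $\|f\|_p\le1$ and $\|f\|_\infty\le C_2+B_1$. If $\|g\|_\infty\le M$, the first alternative in \eqref{alt} is impossible for $(C_2+1)g$. Hence
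$$
\|f-g\|_q\ge c\sqrt{n/L}\ge c\min\bigl(1,\sqrt{nm/p}\bigr)\ge c\min\bigl(1,q^{(d+1)/4}/\sqrt p\bigr).
$$
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $a=1/\alpha$ and $b=1/\beta$, so that $0\le a<b$. By \eqref{exp} we may use the norms $\|x\|_{(a)}=\sup_{q\ge1}q^{-a}\|x\|_q$ and $\|x\|_{(b)}$. Let $\K(t,x)$ denote the corresponding $\K$-functional.

\emph{Sufficiency.} If $a\ge d/2$, both norms are equivalent to the $L_1$-norm on $\Pd_d$, by \eqref{hyp}. Since $\K(t,f)\ge\min(1,t)\|f\|_1$, one of the two trivial decompositions is nearly optimal.

Let $d\le2$ and $b\le1/2$. For $t\le1$ we have $\K(t,f)=t\|f\|_{(b)}$, and there is nothing to prove. Let $t=p^{b-a}$ with $p>1$, and normalize $\K(t,f)=1$. Then $\|f\|_q\le\max(q^a,q^b/t)$ for all $q\ge1$. Take $g=\E_If$ from Theorem \ref{T2}(a). For $q\le p$,
$$
\|g\|_q\le\|f\|_q\le q^a,\qquad\|f-g\|_q\le C(q/p)^{1/2}p^a\le Cq^b/t .
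$$
For $q\ge p$,
$$
\|g\|_q\le2\|f\|_p\le2q^a,\qquad\|f-g\|_q\le2\|f\|_q\le2q^b/t .
$$
Thus $\|g\|_{(a)}+t\|f-g\|_{(b)}\le C$.

\emph{Necessity.} Suppose that $\R_d$ or $\Pd_d$ is $\K$-closed. Fix $\theta\in(a,b)$, and let $F\in\R_d$ satisfy $\|F\|_q\le Hq^\theta$ for all $q\ge1$. Then $F^*\le eH\ell^\theta$. Splitting $F^*$ at the point where $\ell=p$ and using \eqref{exp}, we find that $\K(p^{b-a},F)\le CHp^{\theta-a}$ for $p\ge1$. Hence there is $g\in\Pd_d$ with
$$
\|g\|_{(a)}\le CHp^{\theta-a},\qquad\|F-g\|_{(b)}\le CHp^{\theta-b}.
$$
Given $1\le q_1\le q_0$, take $p=\sqrt{q_0q_1}$. With $\varepsilon=\frac12\min(\theta-a,b-\theta)$ we obtain
\begin{equation}\label{gap}
q_0^{-\theta}\|g\|_{q_0}+q_1^{-\theta}\|F-g\|_{q_1}\le CH(q_1/q_0)^\varepsilon .
\end{equation}
If the conditions of the theorem fail, one of the following three cases occurs. In each of them we contradict \eqref{gap}. Below, all factors of a product depend on disjoint sets of variables.

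\emph{Case 1: $a<1/2<b$.} Take $\theta=1/2$ and $F=\sqrt L\,Zw$, where $Z$ is an $L$-average and $w$ is a product of $d-1$ Rademacher functions. Put $H=1$, $q_1=1$ and $q_0=L$. After symmetrization $g=\tau F$. By \eqref{Z}, the left side of \eqref{gap} is then at least $c(|\tau|+|1-\tau|)\ge c$. The right side tends to $0$ as $L\to\infty$.

\emph{Case 2: $1/2\le a<d/2$.} Choose $\theta\in(a,b)$ of the form $\theta=\eta+j/2$, where $1/2<\eta<1$ and $j$ is an integer with $0\le j\le d-2$. For large $m$ put $L=\lceil m^{(\eta-1/2)/(1-\eta)}\rceil$, so that $L\sqrt m\asymp(mL)^\eta$. With independent $L$-averages $Z_k,Z_k'$ define
$$
F_0=\frac L{\sqrt m}\sum_{k=1}^mZ_kZ_k' .
$$
Then $\|F_0\|_2=1$ and $\|F_0\|_\infty=L\sqrt m$. The variables $LZ_kZ_k'$ are independent and symmetric, and their $L_q$-norms are at most $q$. So Bernstein's inequality gives $\|F_0\|_q\le C(\sqrt q+q/\sqrt m)$. Together with the uniform bound, this yields
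$$
\|F_0\|_q\le C\sqrt q+CL\sqrt m\,\min\bigl(1,q/(mL)\bigr)\le Cq^\eta .
$$
Put $q_1=2$ and $q_0=2mL$. Since $F_0$ depends on $q_0$ variables, $\|F_0\|_{q_0}\ge\frac12\|F_0\|_\infty\ge cq_0^\eta$.

Let $F$ be the product of $F_0$, of $j$ factors each equal to $\sqrt{q_0}$ times a $q_0$-average, and of $d-2-j$ Rademacher functions. Then $F\in\R_d$, and by independence and \eqref{Z},
$$
\|F\|_q\le Cq^\theta\quad(q\ge1),\qquad\|F\|_{q_0}\ge cq_0^\theta,\qquad\|F\|_2=1 .
$$
Symmetrize $g$ with the group generated by the permutations inside each average, the permutations of the pairs $(Z_k,Z_k')$, and the simultaneous sign changes of all the variables of one pair. The sign changes remove the products $Z_kZ_{k'}'$ with $k\ne k'$, and the permutations equalize the remaining coefficients. So $g$ becomes $\tau F$. As in Case 1, \eqref{gap} fails when $m\to\infty$.

\emph{Case 3: $b\le1/2$ and $d\ge3$.} Fix any $\theta\in(a,b)$. Take $F$ from Proposition \ref{P3} with $L=n$ and $m=\lceil n^{\nu/(2(1-\theta))}\rceil$, so that $B\asymp m^\theta$. Since $\min(1,\sqrt u)\le u^\theta$ for $u>0$, estimate \eqref{Fup} allows us to take
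$$
H=C(\ln en)^{\nu/2}n^{-\theta}.
$$
Put $q_1=n$ and $q_0=N\asymp mn$. By \eqref{alt}, the left side of \eqref{gap} is at least $cn^{-\theta}$. The right side is at most $C(\ln en)^{\nu/2}m^{-\varepsilon}n^{-\theta}$. Since $m\ge n$, this is impossible for large $n$.
\end{proof}

\begin{center}
{\large\bf 3. Final remarks and examples}
\end{center}

\begin{remark}
Let $d\le2$, and let $E$ be any parameter of the real $\K$-method. Theorem \ref{T1} and the definition of the method give, with equivalent norms,
$$
\R_d\cap(L_\infty,G)^{\K}_E=(\R_d\cap L_\infty,\ \R_d\cap G)^{\K}_E .
$$
For $d=1$ this is Theorem 2 of \cite{A1}. For $d\ge3$ the same identity holds with $G$ replaced by any r.i.s.\ that satisfies \eqref{c2}.
\end{remark}

\begin{remark}
Condition \eqref{c1} implies $\Phi_X(p)\ge cp^{-1/2}$. Since $x^*(s)\Phi_X(\ell(s))\le\|x\|_X$, it forces $X\subset\Exp^2$. So the space $G$ in Theorem A cannot be replaced by any r.i.s.\ not contained in $\Exp^2$. This strengthens Remark 2 of \cite{A1}.
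\end{remark}

\begin{example}
For $\beta>0$ let $X_\beta$ be the Marcinkiewicz space whose norm is equivalent to
$$
\sup_{0<s\le1}\frac{x^*(s)}{\ln^\beta(e\ell(s))}.
$$
For $\beta=1$ this is the space in Example 1 of \cite{A1}. Here $\Phi_{X_\beta}(p)\asymp\ln^{-\beta}(ep)$, so \eqref{c2} holds. By Theorem \ref{T1}(b), including its last assertion, the chaoses of all orders are $\K$-closed in $(L_\infty,X_\beta)$. Conversely, as we saw in the proof of Theorem \ref{T1}, condition \eqref{c2} gives $\Phi_X(p)\ge c\ln^{-\beta}(ep)$ for some $\beta$. So if a chaos of order at least three is $\K$-closed in $(L_\infty,X)$, then $X$ is contained in some $X_\beta$.
\end{example}

\begin{example}
For $d=2$ the result can be stated in terms of coefficients, like Theorem A. Let $A=(a_{ki})$ be a symmetric matrix with zero diagonal and square summable entries, and let $f_A=\sum_{k<i}a_{ki}r_kr_i$. Denote by $\sigma$ the sequence of the Euclidean lengths of the rows, and put
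$$
[A]_p=\sup\{\langle Ay,z\rangle:\ y,z\in T_p\}.
$$
Lata{\l}a \cite{Lat} proved that $\|f_A\|_p\asymp[A]_p+\kappa_p(\sigma)$ for $p\ge1$. By Khintchine's inequality, $\|\sigma\|_1\le C\sup_p[A]_p$. Hence, by \eqref{exp}, the norms of $f_A$ in $L_\infty$ and in $\Exp^2$ are equivalent, respectively, to
$$
\|A\|_{\mathcal A_0}=\sup_{p\ge1}\,[A]_p\qquad\text{and}\qquad
\|A\|_{\mathcal A_1}=\|\sigma\|_2+\sup_{p\ge1}\frac{[A]_p}{\sqrt p}.
$$
Let $\mathcal A_0$ and $\mathcal A_1$ be the spaces of such matrices with these norms. Theorem \ref{T1} gives
$$
\K(t,f_A;L_\infty,\Exp^2)\asymp\K(t,A;\mathcal A_0,\mathcal A_1)\qquad(A\in\mathcal A_1,\ t>0),
$$
with absolute constants.
\end{example}

\begin{remark}
Theorems \ref{T1} and \ref{T3} cover all couples $(L_\infty,X)$ and all couples of spaces $\Exp^\alpha$. We do not have a criterion for an arbitrary couple of r.i.s.'s. We have also not tried to find the best dependence of the constants in Theorem \ref{T2} on $d$.
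\end{remark}

\begin{thebibliography}{99}

\bibitem{AdL} R. Adamczak and R. Lata{\l}a, Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 1103--1136.

\bibitem{A1} S. V. Astashkin, About interpolation of subspaces of rearrangement invariant spaces generated by Rademacher system, \emph{Int. J. Math. Math. Sci.} 25 (2001), 451--465. Numbered statements are cited from the arXiv version of July 2000.

\bibitem{A2} S. V. Astashkin, Rademacher chaos in symmetric spaces, arXiv:math/0006129.

\bibitem{A3} S. V. Astashkin, \emph{The Rademacher System in Function Spaces}, Birkh\"auser, 2020.

\bibitem{AL} S. V. Astashkin and K. V. Lykov, Sparse Rademacher chaos in symmetric spaces, \emph{St. Petersburg Math. J.} 28 (2017), 1--20.

\bibitem{BL} L. Ben Efraim and F. Lust-Piquard, Poincar\'e type inequalities on the discrete cube and in the CAR algebra, \emph{Probab. Theory Related Fields} 141 (2008), 569--602.

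\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{dG} V. H. de la Pe\~na and E. Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.

\bibitem{DM} S. J. Dilworth and S. J. Montgomery-Smith, The distribution of vector-valued Rademacher series, \emph{Ann. Probab.} 21 (1993), 2046--2052.

\bibitem{DFKO} I. Dinur, E. Friedgut, G. Kindler and R. O'Donnell, On the Fourier tails of bounded functions over the discrete cube, \emph{Israel J. Math.} 160 (2007), 389--412.

\bibitem{Fan} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{FHKL} Y. Filmus, H. Hatami, N. Keller and N. Lifshitz, On the sum of the $L_1$ influences of bounded functions, \emph{Israel J. Math.} 214 (2016), 167--192.

\bibitem{Fr} E. Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998), 27--35.

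\bibitem{Hit} P. Hitczenko, Domination inequality for martingale transforms of a Rademacher sequence, \emph{Israel J. Math.} 84 (1993), 161--178.

\bibitem{KPS} S. G. Krein, Yu. I. Petunin and E. M. Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., 1982.

\bibitem{Lat} R. Lata{\l}a, Tail and moment estimates for some types of chaos, \emph{Studia Math.} 135 (1999), 39--53.

\bibitem{Mel} R. Meller, Moment estimates for chaoses with regular moment growth, arXiv:2610.05829.

\bibitem{MS} S. J. Montgomery-Smith, The distribution of Rademacher sums, \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.

\bibitem{Pi} G. Pisier, Grothendieck's theorem, past and present, \emph{Bull. Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{RS} V. A. Rodin and E. M. Semyonov, Rademacher series in symmetric spaces, \emph{Anal. Math.} 1 (1975), 207--222.

\bibitem{Rz} M. Rzeszut, Weighted and multivariate Johnson--Schechtman inequalities with application to interpolation theory, arXiv:1906.01448.

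\bibitem{Tal} M. Talagrand, An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities, \emph{Proc. Amer. Math. Soc.} 104 (1988), 905--909.

\end{thebibliography}

\end{document}
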